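# All limit laws of the multiplier bootstrap on the Tracy–Widom scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest eigenvalues of a multiplier-bootstrapped, non-spiked sample covariance matrix, conditionally on the data, when the dimension is proportional to the sample size $n$. The multipliers are i.i.d. and nonnegative. Their law is otherwise arbitrary and may depend on $n$. We give a necessary and sufficient condition for the conditional fluctuations to be of order $n^{-2/3}$, and we determine all limits under this condition. They are described by Lévy–Khintchine triplets. The Gaussian component runs Dyson Brownian motion from the sample edge. The Lévy measure adds a Poisson family of critical rank-one perturbations. We also characterize collapse to a point mass. Besides the known phases, there is a phase of stable type for each endpoint exponent $-1<d<1$ of the multiplier law.

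## 1. Introduction

The multiplier bootstrap imitates sampling variability by reweighting the observations at random. For observations $\Sigma^{1/2}X$, with $X$ of size $p\times n$, it replaces the sample covariance matrix $S$ by $Q$, where
$$S=\Sigma^{1/2}XX^*\Sigma^{1/2},\qquad Q=\Sigma^{1/2}XWX^*\Sigma^{1/2},\qquad W=\operatorname{diag}(w_1,\dots,w_n).$$
The $w_j=\xi_j^2$ are the multipliers. Write $\widehat\lambda_i$ and $\lambda_i$ for the decreasingly ordered eigenvalues of $S$ and $Q$. Without spikes, $\widehat\lambda_1$ has Tracy–Widom fluctuations of order $n^{-2/3}$ [15, 20]. This raises a question.

*For which multipliers does $\lambda_1$ fluctuate on this scale given the data, and which laws can appear?*

### 1.1 Summary of earlier work

El Karoui and Purdom [12] documented failures of the bootstrap for extreme eigenvalues. Unconditional limits for random weights were found by Kwak, Lee and Park [16] and by Ding, Xie, Yu and Zhou [10].

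The closest work is that of Xie [24], who obtains conditional Fréchet, Gumbel, Weibull and Gaussian limits, all on scales larger than $n^{-2/3}$. His Theorem 3.8(3) treats bounded multipliers with a regular square-root edge and a parameter $\mathsf v\asymp\operatorname{Var}w$. The conditional law is Gaussian if $\mathsf v\gtrsim n^{-1/3+\iota}$, and it collapses to a point mass if $\mathsf v=O(n^{-2/3-\iota})$. The range in between is left open. Ding, Hu and Xie [9] use the Gaussian regime for inference on the edge.

Related thresholds are known for resampled entries [5, 23] and for minors [3]. Our limits are built from two known objects. One is the edge limit of Dyson Brownian motion [22, 17]; see [14] for recent universality results. The other is the critical finite-rank perturbation of [2, 4], in the Green function form of Bykhovskaya, Gorin and Sodin [7]; see also [18].

### 1.2 Overview of the results

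We answer the question with no boundedness, moment, continuity or edge-regularity assumption on the multipliers.

- Theorem 3.2 says exactly when the conditional fluctuations are of order $n^{-2/3}$.
- Theorem 3.3 gives all conditional limits on this scale, jointly with the sample eigenvalues.
- Corollary 3.4 says exactly when the conditional law collapses.
- Corollary 3.5 treats the regular multipliers of [24]. For them the Lévy measure vanishes and the collapse threshold is $n^{-1/3}$.
- Example 3.6 shows that variance alone does not decide the phase. Collapse can fail with variance $n^{-1+\epsilon}$.

We do not identify the limits on larger scales. We also do not decide whether some triplet yields a conditional law of exactly Tracy–Widom shape.

Section 2 sets up the model, Section 3 states the results, and Section 4 outlines the argument. The proofs are in the supplement.

**Conventions.** The constants $c,C>0$ may change from line to line. An event holds with high probability if it fails with probability $O(n^{-k})$ for every $k$. We write $U\prec V$, or $U=O_\prec(V)$, if $|U|\le n^\epsilon V$ with high probability for every $\epsilon>0$. We put $q_i=-(3\pi i/2)^{2/3}$. The columns of $\sqrt nX$ are $\mathbf x_j$, and $\|\cdot\|_F$ is the Frobenius norm.

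## 2. The model and its assumptions

**Assumption 2.1.** The entries of $\sqrt nX$ are real and i.i.d., with mean $0$, variance $1$, and each moment bounded uniformly in $n$. The multipliers are i.i.d., independent of $X$, with any law $F_n$ on $[0,\infty)$.

Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$. Let $\mathsf m$ be the critical point in $(-1/\sigma_1,0)$ of
$$f_S(m)=-\frac1m+\frac1n\sum_i\frac{\sigma_i}{1+\sigma_im}.$$
The sample edge and its scale are $E=f_S(\mathsf m)$ and $\gamma=(f_S''(\mathsf m)/2)^{-1/3}$.

**Assumption 2.2.** For a fixed $\tau>0$, the numbers $p/n$ and $\sigma_i$ lie in $[\tau,1/\tau]$, and $1+\sigma_1\mathsf m\ge\tau$.

This is the usual non-spiked condition, and it concerns the sample only. Put
$$g_*=1+\frac1{E\mathsf m},\qquad \varkappa=E\mathsf m^2,\qquad \eta=\frac{\varkappa}{\gamma n^{2/3}}.$$
The numbers $E,\gamma,\varkappa,g_*,1-g_*$ are of order one. A single multiplier creates an outlier once it exceeds $1/g_*$. We measure multipliers against this threshold by
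$$D(w)=n\eta\Big(\frac1w-g_*\Big),\qquad \theta(w)=\begin{cases}1/D(w),&D(w)>0,\\+\infty,&D(w)\le0,\end{cases}\qquad u(w)=\theta(w)-\theta(1).$$
Here $\theta(0)=0$ and $\theta(1)\asymp n^{-1/3}$.

## 3. Arbitrary multipliers meet the non-spiked edge

### 3.1 When the fluctuations are of Tracy–Widom order

**Definition 3.1.** The multipliers satisfy condition (T) if, with $u=u(w)$ and $D=D(w)$,
$$\sup_n n\,\mathbb E\min(u^2,1)<\infty,\qquad \sup_n n\big|\mathbb E[u;D>1]\big|<\infty,\qquad \lim_{M\to\infty}\limsup_n n\,\mathbb P(D<-M)=0.$$

**Theorem 3.2 (Criterion).** *Under Assumptions 2.1 and 2.2, the following are equivalent.*

1. *There are $X$-measurable $C_n>0$ such that $n^{2/3}(\lambda_1/C_n-1)$ is tight.*
2. *There are deterministic $c_n>0$ such that the multipliers $c_nw_j$ satisfy (T).*

Statement 1 says that the conditional laws are tight in probability, after a centering that may depend on the data. Multiplying $W$ by a constant multiplies $Q$ by it, so we may take $c_n=1$.

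### 3.2 The limit laws

A *triplet* $(\beta,t,\Pi)$ consists of $\beta\in\mathbb R$, $t\ge0$, and a measure $\Pi$ on $\mathbb R$ with
$$\Pi((-\infty,1])+\int_{(1,\infty)}D^{-2}\,d\Pi<\infty.$$
Below, $R\ge1$ ranges over the non-atoms of $\Pi$, and $\beta_R=\beta-\int_{(1,R]}D^{-1}d\Pi$. We say that the multipliers *have this triplet* if, for every $R$, the measure $n\mathbb P(D\in\cdot)$ converges weakly to $\Pi$ on $(-\infty,R]$, and
$$n\mathbb E[u;D>R]\to\beta_R,\qquad n\mathbb E[u^2;D>R]\to t+\int_{(R,\infty)}D^{-2}d\Pi.\tag{3.1}$$
Under (T), Helly's theorem shows that every subsequence has a further subsequence with a triplet.

Every triplet occurs. Let $r_n\to\infty$ slowly and give $D$ the mass $\Pi/n$ on $[-r_n,r_n]$. Split the remaining mass equally between the values $u=\beta_{r_n}/n\pm\sqrt{t/n}$.

Let $\mathcal A(t)=(\mathcal A_k(t))_{k\ge1}$ be the Airy$_1$ line ensemble. It is the $N\to\infty$ limit of the stationary, decreasingly ordered solution of
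$$dy_i=\sqrt2\,dB_i+\Big(\sum_{j\ne i}\frac1{y_i-y_j}-N^{1/3}-\frac{y_i}{2N^{1/3}}\Big)dt,\qquad i\le N.\tag{3.2}$$
At a fixed time the $y_i$ are the eigenvalues of a GOE matrix in edge scaling. For a configuration $a=\mathcal A(t)$ and i.i.d. vectors $\mathbf g_k\sim\mathcal N(0,I_m)$, set
$$\mathsf s_a(\zeta)=\lim_{K\to\infty}\Big[\sum_{k\le K}\frac1{\zeta-a_k}-\Big(\frac{12K}{\pi^2}\Big)^{1/3}\Big],\qquad \mathcal Y(\zeta)=\mathsf s_a(\zeta)I_m+\sum_k\frac{\mathbf g_k\mathbf g_k^*-I_m}{\zeta-a_k}.$$
Given reals $D_1,\dots,D_m$, let $\mathsf R[a;D_1,\dots,D_m]$ be the configuration whose number of points above almost every $x$ is
$$\#\{k:a_k>x\}+\#\{\text{negative eigenvalues of }\operatorname{diag}(D_j)-\mathcal Y(x)\}.$$
The proofs show that these objects are well defined.

Take a Poisson process $(D_j)$ of intensity $\Pi$ and a standard normal $Z$, all ingredients being independent. Define
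$$\mathbf b^R=\mathsf R\big[\mathcal A(t);(D_j+t/2)_{D_j\le R}\big]-\frac{t^2}4+\sqrt t\,Z+\beta_R,\tag{3.3}$$
where the scalars are added to every point.

**Theorem 3.3 (Conditional bootstrap).** *Fix $k\ge1$ and a triplet. As $R\to\infty$, the conditional law of $(\mathbf b^R_i)_{i\le k}$ given $\mathcal A(0)$ converges in probability to a random probability measure $\mathsf K_{\beta,t,\Pi}$ on $\mathbb R^k$.*

*Suppose Assumptions 2.1 and 2.2 hold and the multipliers have this triplet. Then*
$$\Big(\big(\gamma n^{2/3}(\widehat\lambda_i-E)\big)_{i\le k},\ \operatorname{Law}\big[\big(\gamma n^{2/3}(\lambda_i-E)\big)_{i\le k}\,\big|\,X\big]\Big)\Longrightarrow\big((\mathcal A_i(0))_{i\le k},\ \mathsf K_{\beta,t,\Pi}\big).$$

Averaging over $X$ gives the unconditional limit $\mathbb E\,\mathsf K_{\beta,t,\Pi}$. By Theorem 3.2 the list is complete, up to the centering.

### 3.3 Collapse, and two families of multipliers

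Say that the bootstrap *collapses* if $n^{2/3}(\lambda_1/C_n-1)\to0$ in probability for some $X$-measurable $C_n>0$.

**Corollary 3.4.** *Under Assumptions 2.1 and 2.2, the bootstrap collapses if and only if, after a deterministic rescaling, (T) holds and $n\mathbb E\min(u^2,1)\to0$. In that case, for each $i$,*
$$\gamma n^{2/3}(\lambda_i-\widehat\lambda_i)-n\mathbb E[u;D>1]\to0\quad\text{in probability}.$$

**Corollary 3.5.** *Suppose in addition that $\mathbb Ew=1$ and $w\le1/g_*-\tau$. Put*
$$t_n=\frac1{n\eta^2}\operatorname{Var}\frac w{1-g_*w}\asymp n^{1/3}\operatorname{Var}w.$$
*Statement 1 of Theorem 3.2 holds if and only if $t_n$ is bounded. The bootstrap collapses if and only if $t_n\to0$.*

*Let $L_+$ be the right edge of the deterministic equivalent of $Q$. If $t_n\to t<\infty$, the conditional law of $\gamma n^{2/3}(\lambda_1-L_+)$ converges in distribution to $\operatorname{Law}[\mathcal A_1(t)+\sqrt tZ\mid\mathcal A(0)]$.*

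**Example 3.6 (Stable phases).** Let $\Sigma=I$, fix $p/n$, and put $l=1/g_*$. Let $F$ be a law on $(0,l]$ with $F((l-x,l])\sim\mathfrak b\,x^{d+1}$ as $x\downarrow0$, where $-1<d<1$. Take
$$F_n=(1-\epsilon_n)\delta_1+\epsilon_nF,\qquad \epsilon_n=n^{(d-2)/3}.$$
Direct computation gives $t=0$ and $\Pi((-\infty,x])=\mathfrak b\,(l^2\gamma x_+/\varkappa)^{d+1}$. The drift $n\mathbb E[u;D>1]$ is $O(n^{d_+/3}\log n)$. A rescaling by $1+o(n^{-1/3})$ removes it and does not change $\Pi$.

The jumps $1/D$ therefore have a stable Lévy measure of index $d+1$. The conditional law is tight on the scale $n^{-2/3}$ and does not collapse, although $\operatorname{Var}w\asymp n^{(d-2)/3}$.

## 4. Strategy of the proof

The number $\lambda_i$ is the value of $z$ at which the $i$th eigenvalue of $XWX^*-z\Sigma^{-1}$ vanishes. We work with this additive matrix and return to $Q$ by convexity.

The standard local laws do not cover multipliers that approach $1/g_*$. We avoid them by using compactly supported functions of the phase of the characteristic polynomial. On the support of such a function the resolvent is automatically controlled. This gives a comparison lemma with no a priori estimate and no loss of powers of $n$. It replaces columns, as in [21], along a Bernoulli interpolation, as in [15].

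The lemma turns the multipliers with small $\theta$ into a matrix Brownian motion. A coupling in the spirit of [6, 19] identifies the resulting process. The other multipliers form a perturbation of finite rank.

For necessity, we tilt the multiplier law contiguously, following the method of Chatterjee [8]. The comparison lemma shows that the tilt moves $\lambda_1$ by much more than $n^{-2/3}$ unless the first two conditions in (T) hold after rescaling.

---

# Supplement

## A. Preliminary results

### A.1 States

Fix a real number $b$. For a real symmetric matrix $H$ with eigenvalues $x_1\ge x_2\ge\cdots$ and $\zeta\in\mathbb C_+$, put
$$G(\zeta)=(\zeta-H)^{-1},\qquad s=\operatorname{tr}G-b,\qquad \ell(\zeta)=\sum_k\arg(\zeta-x_k)-b\operatorname{Im}\zeta,\qquad \mathbf d=(G_{ii}(\mathrm i))_i.$$
We call $\ell$ the *state* of $H$. It is the imaginary part of a primitive of $s$. Let $\mathfrak L$ be the closure of the set of all states under locally uniform convergence. Put $\|\ell\|_*=|\ell(\mathrm i)|+|\ell(1+\mathrm i)|+|\ell(2\mathrm i)|$.

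**Lemma A.1.**

(a) *On compact subsets of $\mathbb C_+$, the functions $|\ell|$, $|s|$ and $\|G\|_F^2$ are at most $C\|\ell\|_*$. In particular, the sublevel sets of $\|\cdot\|_*$ in $\mathfrak L$ are compact.*

(b) *Each $x_k$ extends to a continuous map $\mathfrak L\to[-\infty,\infty]$. For real $x$, the maps $s(x)$ and $s'(x)$ are continuous on $\{x_1<x\}$.*

(c) *On compact sets, $(GG^*)_{ii}\le C|d_i|$ and $|G_{ii}(\zeta)-G_{ii}(\zeta')|\le C|\zeta-\zeta'||d_i|$.*

*Proof.* On compact sets, $|\zeta-x|\asymp|\mathrm i-x|$ uniformly in real $x$. The spectral theorem then gives (c). Part (a) follows from $|s'|\le\|G\|_F^2$ and
$$\ell(\mathrm i)-\ell(1+\mathrm i)=\int_0^1\|G(x+\mathrm i)\|_F^2\,dx,\qquad \ell(2\mathrm i)-\ell(\mathrm i)=\int_1^2\operatorname{Re}s(\mathrm iy)\,dy.$$
If $\ell_n\to\ell$, then $s_n\to s$, so the counting measures converge vaguely. Near a real $x$ that is not a limiting atom, $s_n$ eventually has no poles and converges uniformly. Hence
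$$\pi\#\{k:x_k>x\}=\ell_n(x+\mathrm i)-\int_0^1\operatorname{Re}s_n(x+\mathrm iy)\,dy$$
converges. This proves (b). ∎

Let $\mathbf X$ have columns $\mathbf x_1,\dots,\mathbf x_m$, and put $Y(\zeta)=\mathbf X^*G(\zeta)\mathbf X-bI_m$. Let $H'=H+\sum_j\mathbf x_j\mathbf x_j^*/(D_j+b)$, where $D_j+b>0$. The determinant lemma and Woodbury's identity give
$$\ell'=\ell+\sum_{\mu\in\operatorname{spec}(\operatorname{diag}(D_j)-Y)}\arg\mu,\qquad G'=G+G\mathbf X(\operatorname{diag}(D_j)-Y)^{-1}\mathbf X^*G.\tag{A.1}$$
Each $\arg\mu$ lies in $[0,\pi]$; the branch is fixed by increasing the weights from zero. So $0\le\ell'-\ell\le m\pi$. If $\mathbf X$ is independent of $H$, the moment assumption gives
$$\big(\mathbb E_{\mathbf X}\|Y-sI_m\|^k\big)^{1/k}\le C_k\,m\,\|G\|_F.\tag{A.2}$$

### A.2 Estimates at a regular edge

For a symmetric matrix $A$, let $K_A$ be the inverse of $g_A(\omega)=n^{-1}\operatorname{tr}(\omega-A)^{-1}$ on $\omega>\lambda_{\max}(A)$. For $0<\rho\le1$, the function
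$$f_{A,\rho}(g)=K_A(g)+\frac\rho{1-g},\qquad 0<g<1,$$
is strictly convex. Denote its minimum by $e(A,\rho)$ and its minimizer by $g(A,\rho)$.

Let $X_0$ consist of $\rho n$ columns of $X$, and let $Q'=\Sigma'^{1/2}X_0X_0^*\Sigma'^{1/2}$. For $A=-z\Sigma'^{-1}$, the substitution $m=-\rho/(z(1-g))$ turns $f_{A,\rho}(g)=0$ into the Marchenko–Pastur equation of $Q'$. Its right edge $E'$ therefore solves $e(-E'\Sigma'^{-1},\rho)=0$. For $z>E'$, the Stieltjes transform $m(z)$ corresponds to the smaller root.

Put $A_0=-E\Sigma^{-1}$. Then
$$e(A_0,1)=0,\quad g(A_0,1)=g_*,\quad \partial_ze(-z\Sigma^{-1},1)\big|_{z=E}=-\varkappa,\quad f_{A_0,1}''(g_*)=2n^2\eta^3.\tag{A.3}$$
The third identity follows from $K_{zA}(g)=zK_A(zg)$. The fourth follows by substituting into $z-E\sim(m-\mathsf m)^2/\gamma^3$.

By Assumption 2.2, $K_{A_0}(g_*)$ is at distance at least $c$ from the spectrum of $A_0$. Suppose that
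$$\|A-A_0\|+1-\rho\le n^{-1/8}.\tag{A.4}$$
Then $f_{A,\rho}$ is analytic on a fixed complex disc about $g_*$, where it is within $O(n^{-1/8})$ of $f_{A_0,1}$.

We use two known results [11, Theorems S.3.11 and S.3.12]; see also [15, 25]. Suppose $Q'$ has a regular edge in the sense of Assumption 2.2, with scale $\gamma'$. Its eigenvalues are within $O_\prec(n^{-2/3}i^{-1/3})$ of their classical locations for $i\le cn$. By the square-root behaviour of the density, this gives
$$\lambda_i(Q')=E'+\frac{q_i}{\gamma'n^{2/3}}+O_\prec(n^{-2/3}i^{-1/3}+i/n),\qquad i\le cn.\tag{A.5}$$
For deterministic unit $\mathbf v$, fixed $\epsilon>0$ and $E'+n^{-2/3+\epsilon}\le z\le C$,
$$\mathbf v^*\big[(z-Q')^{-1}-(z+zm(z)\Sigma')^{-1}\big]\mathbf v\prec n^{-1/2}(z-E')^{-1/4}.\tag{A.6}$$

Put $K=\lfloor n^{1/100}\rfloor$. Call a random configuration $(x_i)$ *regular with velocity $\tilde b$* if

- (R1) $|x_i-q_i|\prec i^{-1/3}$ for $i\le K^3$;
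- (R2) $x_i\le-ci^{2/3}$ for $i\ge K$, with high probability;
- (R3) $\big|\sum_j(K^{2/3}-x_j)^{-1}-\tilde b+K^{1/3}\big|\prec K^{-1/6}$.

**Lemma A.2.** *Assume (A.4). The spectrum of $H=(X_0X_0^*+A-e(A,\rho))/\eta$ is regular with velocity $n\eta\,g(A,\rho)$. For small fixed $\epsilon>0$, $|\zeta|\le n^\epsilon$ and $\operatorname{Im}\zeta\ge1$, we have $G_{ii}(\zeta)\prec n^{-2/3+\epsilon}$.*

*Proof.* Write $e=e(A,\rho)$. For $\mu$ near $e$, take $\Sigma'=(\mu-A)^{-1}$. Then
$$X_0X_0^*+A-\mu=\Sigma'^{-1/2}(Q'-1)\Sigma'^{-1/2}.$$
The matrix $\Sigma'$ is within $O(n^{-1/8})$ of $\Sigma/E$. Hence $Q'$ has a regular edge, and by (A.3),
$$\gamma'=E\gamma\,(1+O(n^{-1/8})),\qquad E'-1=\frac{e-\mu}{E\varkappa}(1+O(n^{-1/8})).$$

By Sylvester's law, $e+\eta x_i-\mu$ has the sign of $\lambda_i(Q')-1$. Taking $\mu=e+\eta(q_i\pm n^\epsilon i^{-1/3})$ in (A.5) proves (R1). For $\mu=e$, Ostrowski's theorem gives $\eta x_i\asymp\lambda_i(Q')-1$, which proves (R2).

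Now take $\mu=e+\eta x$ with $n^\epsilon\le x\le K$, and apply (A.6) at $z=1$. The diagonal entries of $(\mu-A-X_0X_0^*)^{-1}$ are $O_\prec(1)$. Its trace divided by $n$ equals the smaller root of $f_{A,\rho}=\mu$, up to $O_\prec(n^{-1/3}x^{-1/4})$. By (A.3) this root is
$$g(A,\rho)-\frac{\sqrt x}{n\eta}\,(1+O(n^{-1/8})).$$
This proves (R3). The last claim follows from $|\zeta-x_j|^{-1}\le Cn^\epsilon(n^\epsilon-x_j)^{-1}$. ∎

Let $\Gamma(t)$ be a symmetric matrix Brownian motion, with off-diagonal variance $t$ and diagonal variance $2t$. Let $0\le t\le n^{1/100}$ and $\sigma=n\eta^2t$. Gaussian integration by parts and Gaussian concentration give the standard relation
$$g_{A+\eta\Gamma(t)}(\omega)=g_A\big(\omega-\sigma g_{A+\eta\Gamma(t)}(\omega)\big)+O_\prec(n^{-1})$$
at distance at least $c$ from the spectrum of $A$. On a fixed disc about $g_*$ it follows that
$$K_{A+\eta\Gamma(t)}(g)=K_A(g)+\sigma g+O_\prec(n^{-1}).\tag{A.7}$$
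Also $\|\eta\Gamma(t)\|\prec\sqrt\sigma$. So we may apply Lemma A.2 conditionally on $\Gamma$.

### A.3 Relaxation of Dyson Brownian motion

For a regular configuration, $|\zeta|\le2|q_K|$ and $\operatorname{Re}\zeta\ge q_{2K/3}$, we have
$$\sum_{j>K}\frac1{\zeta-x_j}-\tilde b=-\Big(\frac{12K}{\pi^2}\Big)^{1/3}-\int_{|q_K|}^\infty\frac{\zeta\,dy}{\pi\sqrt y(\zeta+y)}+O_\prec(K^{-1/6}).\tag{A.8}$$
To see this, put $\zeta_0=K^{2/3}$. By (R3), the left side is
$$\sum_{j>K}\Big(\frac1{\zeta-x_j}-\frac1{\zeta_0-x_j}\Big)-\sum_{j\le K}\frac1{\zeta_0-x_j}-\sqrt{\zeta_0}+O_\prec(K^{-1/6}).$$
The terms with $j>K^3$ total $O(K^{-1/3})$ by (R2). In the others, replace $x_j$ by $q_j$ using (R1), and replace sums by integrals against $\sqrt y\,dy/\pi$. Finally use $\int_0^\infty\zeta_0\,dy/(\pi\sqrt y(\zeta_0+y))=\sqrt{\zeta_0}$.

The integral in (A.8) has $\zeta$-derivative $O(K^{-1/3})$.

Call an ordered process *regular* if (R1)–(R3) hold uniformly in time and, for $i\le K$,
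$$dx_i=\sqrt2\,dB_i+\Big(\sum_{j\ne i}\frac1{x_i-x_j}-\tilde b(t)+O_\prec(K^{-1/6})\Big)dt.$$
For existence and non-collision of the processes used below, see [1, Section 4.3].

**Lemma A.3.** *Let $x$ and $y$ be regular on an interval starting at time $0$, with the same $B_i$. Put $M(t)=\max_{i\le K}|x_i(t)-y_i(t)|$. Then*
$$M(t)\prec K^{-1/12}+\min(M(0),1/t).$$

*Proof.* Work on the event where all bounds hold with a factor $\xi$, an arbitrarily small power of $n$. Put $\delta_i=x_i-y_i$, so that $|\delta_i|\le2\xi i^{-1/3}$. By (A.8), for $i\le K/2$,
$$\delta_i'=-\sum_{j\le K,\,j\ne i}\frac{\delta_i-\delta_j}{(x_i-x_j)(y_i-y_j)}+O(\xi K^{-1/6}).$$

Suppose $M\ge K^{-1/12}$ and, by symmetry, $\delta_i=M$. Put $J=\lceil(4\xi/M)^3\rceil$. Then $i\le J\le K/2$, and every term of the sum is nonnegative.

For $J<j\le2J$ we have $\delta_i-\delta_j\ge M/2$, and both gaps are at most $C\xi J^{2/3}$. Hence, almost everywhere,
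$$M'\le-cM^2\xi^{-3}+C\xi K^{-1/6}.$$
So $M'\le-cM^2\xi^{-3}/2$ whenever $M\ge C\xi^2K^{-1/12}$. Integrating proves the lemma. ∎

We recall Landon's construction [17] in the form we need. Drive (3.2) for all $N$ by the same two-sided Brownian motions, starting from equilibrium at time $-N$. By GOE rigidity [13], the solution $y^N$ is regular with velocity $N^{1/3}$, for $n\le N\le2n$ and $|t|\le2K$. Uniformity in time follows from a fine grid and the continuity of the matrix Ornstein–Uhlenbeck process.

Lemma A.3, summed over dyadic $N$, shows that $y_i^N(t)\to\mathcal A_i(t)$ almost surely, and that
$$\max_{i\le K}|y_i^n(t)-\mathcal A_i(t)|\prec K^{-1/12}\qquad(|t|\le K).\tag{A.9}$$
Apply this with $K\asymp i^5$. By Borel–Cantelli, $\mathcal A_i(t)-q_i=O(i^{-1/4})$ almost surely. So $\mathsf s_a$ and $\mathcal Y$ are well defined, and locally uniformly in $\zeta$,
$$\mathsf s_a(x+\zeta)+\sqrt x\to0\qquad(x\to+\infty).\tag{A.10}$$
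The state of $a$ is defined as $\operatorname{Im}\int_x^\zeta\mathsf s_a$, with any real $x>a_1$.

For $t>0$, $\mathcal A(t)$ is a function of $\mathcal A(0)$ and the Brownian increments after time $0$. Indeed, take two copies of the past that are independent given $\mathcal A(0)$, and give them the same future increments. By (A.9) and Lemma A.3 they produce the same $\mathcal A(t)$.

Thus independent future increments give copies $\mathcal A^1(t),\dots,\mathcal A^r(t)$ that are conditionally independent given $\mathcal A(0)$.

## B. A comparison without local laws

### B.1 Replacing columns

For $b>0$ and $0\le\theta\le2$, put
$$P(\theta,\mathbf x)=\frac{\theta}{1+\theta b}\,\mathbf x\mathbf x^*-\theta I.$$
If $b=n\eta g_*$, then $w\,\mathbf x\mathbf x^*/(n\eta)=P(\theta(w),\mathbf x)+\theta(w)I$.

For $a=0,\dots,r$, consider
$$H^a=B^a+\sum_jP(\theta_j^a,\mathbf x_j),\qquad \widetilde H^a=B^a+\sum_jP(\tilde\theta_j^a,\mathbf x_j)+\Gamma^a-\sigma_{aa}b.$$
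The vectors $\theta_j,\tilde\theta_j\in[0,2]^{r+1}$ are deterministic. The $\Gamma^a$ are jointly Gaussian GOE matrices with
$$\mathbb E\,\Gamma^a_{ik}\Gamma^{a'}_{ik}=\sigma_{aa'}(1+\delta_{ik}).$$
The symmetric matrices $(B^a)$, the columns and $(\Gamma^a)$ are independent.

The *hybrid* at $\varrho\in[0,1]$ uses $\tilde\theta_j$ with probability $\varrho$ and $\theta_j$ otherwise, independently in $j$. Its Gaussian part has $\varrho\sigma$ in place of $\sigma$.

A *test function* $F$ is a smooth, compactly supported function of finitely many values $\ell^a(\zeta)$. These must include $\zeta=\mathrm i,1+\mathrm i,2\mathrm i$ for every $a$. By Lemma A.1 and Stone–Weierstrass, test functions are dense in $C_0(\mathfrak L^{r+1})$. They are also Lipschitz under the shifts $H^a\mapsto H^a+xI$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $L\ge1$ put $\chi_L=\prod_a\chi(L^{-1}\log\|\mathbf d^a\|)$. Finally, let $\vartheta_j=|\theta_j|+|\tilde\theta_j|$ and
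$$\mathcal E=\max_{a,a'}\Big|\sum_j(\theta_j^a\theta_j^{a'}-\tilde\theta_j^a\tilde\theta_j^{a'})-\sigma_{aa'}\Big|+\sum_j|\theta_j-\tilde\theta_j|\vartheta_j^2+\sum_j\vartheta_j^4.$$

**Lemma B.1.** *There is $C_F$, depending only on $F$ and the moment bounds, such that*
$$|\mathbb E(F\chi_L)(H)-\mathbb E(F\chi_L)(\widetilde H)|\le C_F(\mathcal E+\|\sigma\|/L),\tag{B.1}$$
$$|\mathbb EF(H)-\mathbb EF(\widetilde H)|\le C_F\Big(\mathcal E+\|\sigma\|\sup_\varrho\mathbb E_\varrho\min\Big(\sum_a\|\mathbf d^a\|^2,1\Big)\Big).\tag{B.2}$$

*Proof.* Let $\Phi$ be $F\chi_L$ or $F$.

*Step 1: derivative bounds.* Fix a tuple $H$ of matrices and two independent columns $\mathbf x,\mathbf x'$. Consider
$$\phi(\theta,\theta')=\Phi\big((H^a+P(\theta^a,\mathbf x)+P(\theta'^a,\mathbf x'))_a\big).$$
These additions shift $\zeta$ by at most $4$ and change each state by at most $2\pi$. By Lemma A.1(a), either $\phi$ vanishes identically for all columns, or $\|\ell^a\|_*\le C_F$ for all $a$. Assume the latter.

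Let $\mathcal K\subset\mathbb C_+$ be a compact neighbourhood of the points used by $F$. Form $Y^a$ from $\mathbf X=(\mathbf x,\mathbf x')$, and set
$$\Xi=1+\sum_a\sup_{\mathcal K}\Big(\|Y^a\|+\|\mathbf d^a\|^{-1}\sum_{\mathbf y\in\{\mathbf x,\mathbf x'\}}\big\|\big(|(G^a\mathbf y)_i|^2\big)_i\big\|\Big).$$
All moments of $\Xi$ are bounded. For a fixed $\zeta$ this follows from (A.2), Lemma A.1 and $\mathbb E|(G\mathbf y)_i|^{2k}\le C_k(GG^*)_{ii}^k$. Cauchy's formula handles the supremum.

Put $\Theta=\operatorname{diag}(\theta^a,\theta'^a)$ and $\zeta'=\zeta+\theta^a+\theta'^a$. By (A.1), the new state and resolvent at $\zeta$ are
$$\ell(\zeta)+\operatorname{Im}\Big[\int_\zeta^{\zeta'}s+\operatorname{tr}\log(1-\Theta Y(\zeta'))\Big],\qquad \big[G+G\mathbf X(1-\Theta Y)^{-1}\Theta\mathbf X^*G\big](\zeta').$$
Both expressions in square brackets are analytic for complex $|\theta|+|\theta'|\le c/\Xi$. There the first is bounded, and the second changes $\mathbf d$ by at most $\|\mathbf d\|/2$. Cauchy's estimates give, uniformly in $L$,
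$$|\partial^k\phi|\le C\,\Xi^k\qquad\text{for }k\le3\text{ and }|\theta|+|\theta'|\le c/\Xi.\tag{B.3}$$

*Step 2: the generator.* At $\theta=0$ we have $\partial_\theta P=\mathbf x\mathbf x^*-I$ and $\partial_\theta^2P=-2b\,\mathbf x\mathbf x^*$. Hence $\mathbb E_{\mathbf x}\partial_{\theta^a}\phi(0)=0$. Define
$$\Psi_{aa'}(H)=\tfrac12\mathbb E_{\mathbf x}\partial_{\theta^a}\partial_{\theta^{a'}}\phi(0),$$
and let $\Psi^{\rm g}_{aa'}$ be the same quantity for Gaussian $\mathbf x$. Both are bounded by (B.3).

For Gaussian $\mathbf x$, the matrix $\mathbf x\mathbf x^*-I$ has the GOE covariance. So $\sum\sigma_{aa'}\Psi^{\rm g}_{aa'}$ is the generator of the Gaussian part of the hybrid, including its drift, applied to $\Phi$.

Let $\kappa_4$ be the fourth cumulant of the entries of $\mathbf x$. Let $\partial_{a,i}$ differentiate in $H^a_{ii}$. Then
$$\Psi_{aa'}-\Psi^{\rm g}_{aa'}=\frac{\kappa_4}2\sum_i\partial_{a,i}\partial_{a',i}\Phi.$$
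By Lemma A.1(c), for $k=1,2$, the $k$th derivatives of $\ell^a(\zeta)$ and of $\mathbf d^a$ in $H^a_{ii}$ have norm at most $C|d_i^a|^k$. For $\Phi=F$ the difference is therefore $O(\sum_a\|\mathbf d^a\|^2)$.

For $\Phi=F\chi_L$, we have $\|\mathbf d^a\|\le e^{-L}$ on the support. The $k$th derivative of $\chi_L$ in $\mathbf d^a$ is $O(L^{-1}\|\mathbf d^a\|^{-k})$. So the difference is $O(1/L)$.

*Step 3: interpolation.* Let $H_{(j)}$ be the hybrid without column $j$, and form $\phi_j$ from it with $\mathbf x=\mathbf x_j$. Then
$$\frac d{d\varrho}\mathbb E_\varrho\Phi=\sum_j\mathbb E[\phi_j(\tilde\theta_j,0)-\phi_j(\theta_j,0)]+\sum_{a,a'}\sigma_{aa'}\mathbb E_\varrho\Psi^{\rm g}_{aa'}.$$
On $\{\Xi\vartheta_j\le c\}$, expand to second order at $0$. The remainder has gradient $O(\Xi^3\vartheta_j^2)$. The complementary event contributes $O(\vartheta_j^4)$, because $\Phi$ is bounded and $\Xi$ has all moments. Thus the $j$th term equals
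$$\sum_{a,a'}(\tilde\theta_j^a\tilde\theta_j^{a'}-\theta_j^a\theta_j^{a'})\,\mathbb E\Psi_{aa'}(H_{(j)})+O(|\theta_j-\tilde\theta_j|\vartheta_j^2+\vartheta_j^4).$$
The mixed third derivatives in (B.3) give $\mathbb E\Psi_{aa'}(H_{(j)})=\mathbb E_\varrho\Psi_{aa'}+O(\vartheta_j)$. Here the event $\{\Xi\vartheta_j>c\}$ is handled by Cauchy–Schwarz and (B.3) at the full hybrid.

Summing over $j$,
$$\frac d{d\varrho}\mathbb E_\varrho\Phi=\sum\sigma_{aa'}\mathbb E_\varrho(\Psi^{\rm g}_{aa'}-\Psi_{aa'})+O(\mathcal E).$$
Step 2 completes the proof. ∎

### B.2 The sample with Brownian noise

Fix a sufficiently small $\epsilon>0$.

**Proposition B.2.** *Let $|z-E|\le n^{-2/3+\epsilon}$, $A=-z\Sigma^{-1}$ and $0\le h_n\le Cn^\epsilon$. Let $X_0$ be $X$ with a bounded number of columns removed. Put*
$$H=\frac{X_0X_0^*+A-e(A,1)}\eta-h_n,\qquad b=n\eta\,g(A,1)-\sqrt{h_n}+o(1).$$

(a) *Let $h_n=0$, fix $t\ge0$, and let $\Gamma_1,\dots,\Gamma_r$ be independent matrix Brownian motions. The states of $H$ and of the matrices $H+\Gamma_a(t)-bt$ converge jointly in law. The first limit is the state of $\mathcal A(0)$. The others have points $\mathcal A^a(t)-t^2/4$ and functions*
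$$s(\zeta)=\mathsf s_{\mathcal A^a(t)}(\zeta+t^2/4)-t/2.$$

(b) *If $h_n\to\infty$, the state of $H$ tends to $0$ in probability.*

*Proof.* Put $g=b/(n\eta)$ and $\theta_0=1/(n\eta-b)\asymp n^{-1/3}$. Choose $N\asymp n^{2/3+\epsilon}$ columns, and put $T=N\theta_0^2\asymp n^\epsilon$. Apply (B.2) to these columns with $\theta_j^a=\theta_0$, $\tilde\theta_j^a=0$ and $\sigma_{aa'}=T$. Then $\mathcal E=O(n^{-1/3+\epsilon})$.

Write $y=g'-g$. Subtracting $P(\theta_0,\mathbf x_j)$ changes $f(g')$ by
$$-\frac{n\eta^2\theta_0^2\,y}{1-n\eta\theta_0y}.$$
By (A.7), adding $\Gamma(t')-bt'$ changes it by $n\eta^2t'y+O_\prec(n^{-1})$. So every hybrid has its edge within $n^{C\epsilon}\eta$ of $e(A,1)$. Lemma A.2 gives $\|\mathbf d^a\|^2\prec n^{-1/3+C\epsilon}$, and the right side of (B.2) tends to zero.

It remains to study the new matrices. They are values of the branching process
$$H(t')=H-\sum_{j\le N}P(\theta_0,\mathbf x_j)+\Gamma(T+t')-b(T+t'),\qquad -T\le t'\le t,$$
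whose branches agree up to time $0$ and then evolve independently. Up to $O_\prec(n^{-1})$, the corresponding function $f$ is the deterministic function
$$f_{A,1}(g')+n\eta^2t'y+O(n\eta^2T|y|^2).\tag{B.4}$$
Denote its minimum by $e(A,1)+\eta(h_n+\mathfrak e(t'))$ and its minimizer by $\tilde b(t')/(n\eta)$. Differentiating the minimum gives $\mathfrak e'=\tilde b-b$.

The eigenvalues of $H(t')-\mathfrak e(t')$ therefore form a regular process with velocity $\tilde b(t')$. This follows from Lemma A.2 on a fine time grid and the continuity of $\Gamma$.

Couple this process with $y^n$, using branching Brownian motions. By Lemma A.3 and (A.9), at times $0$ and $t$ its first $K$ points agree with those of the corresponding copy of $\mathcal A$, up to $O_\prec(n^{-\epsilon})$. By (A.8), its trace function minus $\tilde b$ agrees with $\mathsf s_{\mathcal A}$ up to $o_{\mathbb P}(1)$, locally uniformly on $h_n+\mathbb C_+$.

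Finally, minimize (B.4) using (A.3). In case (a), for $0\le t'\le t$,
$$\mathfrak e(t')=-t'^2/4+o(1),\qquad \tilde b(t')=b-t'/2+o(1).$$
In case (b), $\mathfrak e(0)=-h_n+o(1)$ and $\tilde b(0)=b+\sqrt{h_n}+o(1)$, so (A.10) applies.

This proves both limits for the new matrices. They are probability laws, so convergence against test functions transfers them to the original matrices. ∎

## C. Proof of Theorem 3.3

Fix $\alpha\in\mathbb R$, and put $A=-(E+\alpha\eta)\Sigma^{-1}$ and $b=n\eta g_*$. Let $W^0=I$, and let $W^1,\dots,W^r$ be independent copies of $W$. Consider
$$H^a=\big(XW^aX^*+A-e(A,1)\big)/\eta.$$

**Step 1: replacing the small multipliers.** Fix a large $R$. Let $J$ be the set of columns $j$ with $D(w_j^a)\le R$ for some $a\ge1$. Its size is tight. With probability tending to one, each $j\in J$ has this property for exactly one $a$, and its other values $\theta(w_j^{a'})$ are $o(1)$.

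Condition on the multipliers. Put $u_j^a=u(w_j^a)$ and $Z^a=\sum_{j\notin J}u_j^a$. Apply (B.1) to the columns outside $J$, with
$$\theta_j^a=\theta(w_j^a),\qquad\tilde\theta_j^a=\theta(1),\qquad\sigma=\operatorname{diag}(0,t,\dots,t).$$
The columns in $J$ and the scalar terms are placed in $B^a$. The new matrices are
$$\widetilde H^a=H^{\rm reg}+\mathbf 1_{a\ge1}\big(\Gamma_a(t)-bt+Z^a\big)+\sum_{j\in J}\frac{w_j^a\,\mathbf x_j\mathbf x_j^*}{n\eta},$$
where $H^{\rm reg}$ is $H^0$ without the columns in $J$.

With sums over $j\notin J$,
$$\sum_j(\theta_j^a\theta_j^{a'}-\theta(1)^2)=\sum_ju_j^au_j^{a'}+\theta(1)(Z^a+Z^{a'}).$$
The other terms of $\mathcal E$ are at most
$$C\sum_a\Big[\sum_j|u_j^a|^3+\theta(1)^2\Big(n\sum_j(u_j^a)^2\Big)^{1/2}\Big]+Cn\theta(1)^4.$$
We have $|u_j^a|\le1/R+o(1)$. So (3.1) gives $\limsup_n\mathbb E\mathcal E\le\varepsilon(R)$, where $\varepsilon(R)\to0$. The bound $\varepsilon(R)$ depends only on $r$, $t$ and the tail of $\Pi$.

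Condition on $J$ and its multipliers. By the central limit theorem in Wasserstein distance, the $Z^a$ can be coupled with independent $\mathcal N(\beta_R,t)$ variables, with limiting mean error at most $\varepsilon(R)$. We replace $Z^a$ by these variables, at a cost $C_F\varepsilon(R)$.

**Step 2: the large multipliers.** Proposition B.2(a) gives the joint limit of the states before the scalars $Z^a$ and the columns in $J$ are added. Lemma A.2 gives $\|\mathbf d^a\|\to0$ for these matrices.

Fix $a\ge1$ and let $\mathbf v_k$ be the eigenvectors of the $a$th matrix. The columns with $D(w_j^a)\le R$ are independent of it, and
$$Y_{jl}(\zeta)=s(\zeta)\delta_{jl}+\sum_k\frac{(\mathbf v_k^*\mathbf x_j)(\mathbf v_k^*\mathbf x_l)-\delta_{jl}}{\zeta-x_k}.$$
The terms with $k>k_0$ have conditional variance at most $C\sum_{k>k_0}|\zeta-x_k|^{-2}$. This is small for large $k_0$, because both the points and $\operatorname{Im}s$ converge to their Airy limits.

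For $k\le k_0$, we have $\max_i|\mathbf v_k(i)|^2\le(1+x_k^2)\|\mathbf d\|\to0$. So the overlaps converge to independent standard normals. Therefore
$$Y(\zeta)\Longrightarrow\mathcal Y(\zeta+t^2/4)-\tfrac t2I,$$
with independent Gaussian vectors for different $a$. The limit has strictly negative imaginary part.

The values $D(w_j^a)\le R$ converge to the Poisson process. By (A.1), the states converge, and $\|\mathbf d^a\|$ still tends to zero. The remaining columns in $J$ have $\theta=o(1)$ and have no effect. Taking boundary values in (A.1) identifies the limiting points as (3.3).

Let $\nu_R$ be the joint limit law of the states. Its points are $\mathcal A(0)$ and $r$ conditionally independent copies of $\mathbf b^R$. We have shown that
$$\limsup_n|\mathbb E(F\chi_L)(H)-\nu_R(F)|\le C_F(\varepsilon(R)+1/L).\tag{C.1}$$
Use this for two cutoffs and let $L\to\infty$:
$$|\nu_R(F)-\nu_{R'}(F)|\le C_F(\varepsilon(R)+\varepsilon(R')).\tag{C.2}$$
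The same proof allows a different cutoff for each copy.

**Step 3: no mass escapes as $R\to\infty$.** We show that $\|\ell\|_*$, $x_1$ and $x_k$ are tight under $(\nu_R)$. It suffices to treat one copy.

Fix $\epsilon'>0$ and choose $M$ with $\Pi((-\infty,-M])<\epsilon'$. Let $\nu_R^-$ be the law of this copy for the triplet $(0,t,\Pi|_{(R_0,\infty)})$, which is realized by some multipliers. The law $\nu^-_{R_0}$ belongs to $\mathcal A(t)-t^2/4+\sqrt tZ$ and does not depend on $R_0$. By (A.10), for large $x_*$ it gives mass above $1-\epsilon'$ to the open set
$$U=\{\|\ell\|_*<x_*,\quad x_k>-x_*,\quad x_1<x_*,\quad s(x_*)<-M-1\}.$$
By (C.2) and the density of test functions, we can fix $R_0$ such that $\nu_R^-(U)>1-3\epsilon'$ for all $R\ge R_0$.

Take matrices as in Step 2 whose states converge to $\nu_R^-$. To obtain $\nu_R$, add a Poisson number $m$ of independent columns with $D_j\le R_0$, and shift by $\beta_{R_0}$. The columns change the state by at most $m\pi$ and do not decrease $x_k$.

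For the top eigenvalue, let $x\ge x_*$. On $U$,
$$s(x)\le s(x_*)-(x-x_*)\|G(x)\|_F^2.$$
By (A.2), $Y(x)\le s(x)+C_{\epsilon'}m\|G(x)\|_F$ with probability at least $1-\epsilon'$. For $x=x_*+C_{\epsilon'}^2m^2$ this gives $Y(x)<-M$. If all $D_j>-M$, no eigenvalue exceeds $x$. These bounds do not depend on $R$, which proves tightness.

**Step 4: convergence.** By (C.2) and Step 3, $\nu_R$ converges to a probability law $\nu$ under which all points are finite. For $F\ge0$, (C.1) gives $\liminf_n\mathbb EF(H)\ge\nu(F)$. Since $\nu$ has mass one, the states of $(H^a)$ converge in law to $\nu$. By Lemma A.1(b), so do their first $k$ eigenvalues.

Take $r=2$ with cutoffs $R$ and $R'$. For bounded continuous $f$,
$$\mathbb E\big[\mathbb E(f(\mathbf b^R)\mid\mathcal A(0))\,\mathbb E(f(\mathbf b^{R'})\mid\mathcal A(0))\big]$$
converges as $R,R'\to\infty$. So these conditional expectations are Cauchy in $L^2$. Together with tightness, this constructs $\mathsf K_{\beta,t,\Pi}$. Under $\nu$, the $r$ copies are conditionally independent with this law.

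**Step 5: returning to $Q$.** Let $x_i(\alpha)$ be the eigenvalues of
$$\big(XWX^*-(E+\alpha\eta)\Sigma^{-1}\big)/\eta+\varkappa\alpha.$$
By (A.3), this matrix differs from $H^1$ by $o(1)$. So the limit law of $(x_i(\alpha))_{i\le k}$ does not depend on $\alpha$.

For each $j\le k$, the function $\alpha\mapsto\sum_{i\le j}x_i(\alpha)$ is convex. Its slopes on $[-M,M]$ are bounded by $1/M$ times differences of its values at $\pm M$ and $\pm2M$. These values have limit laws independent of $M$. Letting $M\to\infty$ shows that $x_i(\alpha)-x_i(0)\to0$ in probability, uniformly on bounded intervals.

By Sylvester's law, $\lambda_i-(E+\alpha\eta)$ has the sign of $x_i(\alpha)-\varkappa\alpha$. Hence
$$\gamma n^{2/3}(\lambda_i-E)=x_i(0)+o_{\mathbb P}(1).$$
The same holds for the sample.

We have proved joint convergence of the sample and any number of bootstrap copies. This gives convergence of all mixed moments of bounded continuous functions of the sample vector and integrals against the conditional law. These moments determine the joint law, and the theorem follows. ∎

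## D. Proofs of Theorem 3.2 and the corollaries

### D.1 Proof of Theorem 3.2

Statement 2 implies statement 1 by Theorem 3.3 along subsequences. Now assume statement 1. It implies $n\mathbb P(w>0)\to\infty$. By Cauchy–Schwarz, it also implies the following.

> (∗) Let $W'$ be independent of $X$, with a density with respect to $F_n^{\otimes n}$ that is bounded in $L^2$. Then $n^{2/3}(\lambda_1(W')/C_n-1)$ is tight, uniformly over such laws.

**Step 1: a family of reference samples.** For $0<v\le1$, let $vg_v$ be the smaller root of $f_{-(E/v)\Sigma^{-1},1}=0$. Then $g_v$ is continuous, $g_v\asymp1$, and $vg_v\le g_*$.

Fix $\Lambda\ge1$, and use the unit $\eta'=\Lambda n^{-2/3}$ and the constant $b=n\eta'g_v$. We claim that
$$n^{2/3}(1-v)\to\infty\quad\Longrightarrow\quad\text{the state of }(vXX^*-E\Sigma^{-1})/\eta'\text{ tends to }0\tag{D.1}$$
in probability. If $1-v\le cn^{-2/3+\epsilon}$, this is Proposition B.2(b) with $z=E/v$, after rescaling $\zeta$.

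Otherwise it suffices to show that $x_1\to-\infty$, $\|G(0)\|_F\to0$ and $s(0)\to0$. If $v$ is at least a small constant, these follow from (A.5) and (A.6).

For smaller $v$, the matrix $(E\Sigma^{-1}-vXX^*)^{-1}$ has bounded norm with high probability. This gives the first two claims. The usual Sherman–Morrison derivation shows that its trace divided by $n$ solves
$$g=n^{-1}\operatorname{tr}\big(E\Sigma^{-1}-v/(1-vg)\big)^{-1}+O_\prec(n^{-1/2}).$$
This equation is a contraction for small $v$, with fixed point $g_v$. So $s(0)\prec n^{-1/6}$, and (D.1) is proved.

Define $\theta_v$ like $\theta$, with $(g_v,\eta')$ in place of $(g_*,\eta)$. Note that $\theta_v(v)=O(n^{-1/3})$. For $c>0$, put
$$\bar u(w)=\min\big(\theta_v(cw)-\theta_v(v),1\big),\qquad V=n\mathbb E\bar u^2.$$
Call $(v,c)$ *balanced* if $\mathbb E\bar u=0$.

**Step 2: the tilting argument.** We claim that, for a small constant $\delta>0$ and large $\Lambda$, there is no subsequence of balanced pairs with $V=\delta$ and $n^{2/3}(1-v)\to\infty$. Suppose there is one, and rescale so that $c=1$. Constants in this step do not depend on $\Lambda$.

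Let $H_j$ be $(XWX^*-E\Sigma^{-1})/\eta'$ without column $j$. Let $\mathcal G_j$ be the event that its top eigenvalue is below $-2/\tau-1$, and that $|s|,|s'|\le1$ on $[-2/\tau,0]$. By Lemma A.1, $\mathcal G_j$ holds whenever $\|\ell\|_*$ is below a small constant.

With probability at least $1-3\delta^{1/2}$, all $\bar u(w_l)<1$, and
$$\sum_l\bar u(w_l)^2\le\delta^{1/2},\qquad\Big|\sum_l\bar u(w_l)\Big|\le\delta^{1/4}.$$
On this event, apply (B.2) with $\sigma=0$ to replace all weights by $v$. The error, including the scalar shift, is $O(\delta^{1/4})+o(1)$. By (D.1), we can fix $\delta$ so small that $\mathbb P(\mathcal G_j)\ge1/2$.

Define $w_j'$ independently for each $j$. With probability $\bar u_-(w_j)$, draw it from the law $\bar u_+F_n/\mathbb E\bar u_+$. Otherwise put $w_j'=w_j$. Then $w_j'$ has law $(1+\bar u)F_n$, so the density of $W'$ has second moment at most $e^\delta$. If $w_j'\ne w_j$, then $w_j<v<w_j'$.

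Put $\kappa_j=\bar u(w_j')-\bar u(w_j)\in[0,2]$. Then
$$\mathbb E\kappa_j=\delta/n,\qquad\mathbb E\Big(\sum_j\kappa_j\Big)^2\le3\delta.$$
Replace the weights one at a time, and let $\eta'\Delta_j\ge0$ be the increase of $\lambda_1$ at step $j$. Put
$$T=\mathbf 1\{\lambda_1(W)\le E\}\sum_j\Delta_j.$$

Let $\widetilde Q$ be the covariance matrix at step $j$ without column $j$. Let $(\tilde\lambda,\tilde{\mathbf v})$ be its top eigenpair, and put $y=\tilde{\mathbf v}^*\Sigma^{1/2}\mathbf x_j$. Form $Y_j$ from $H_j$ and $\mathbf x_j$, and set
$$\mathcal J_j=\mathcal G_j\cap\{c\le y^2\le C,\quad|Y_j(0)|+|Y_j(-2/\tau)|\le C\}.$$
By Paley–Zygmund and (A.2), its probability given everything except $\mathbf x_j$ is at least $c\mathbf 1_{\mathcal G_j}$, for suitable constants. The event $\mathcal G_j$ is independent of $\kappa_j$. Hence
$$\mathbb E\sum_j\kappa_j\mathbf 1_{\mathcal J_j}\ge c\delta.\tag{D.2}$$

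We next show that $\Delta_j\ge c\kappa_j$ on $\mathcal J_j\cap\{T\le1\}$. Assume $\kappa_j>0$. Since $Y_j(-2/\tau)<1/\theta_v(w_j)$, adding column $j$ to $H_j$ keeps the spectrum below $-2/\tau$. So $\lambda_1(W)\le E-2\eta'$. As $T\le1$, the top eigenvalue stays below $E-\eta'$ at every step.

Let $\eta'\Delta(w)$ be the increase of $\tilde\lambda$ when column $j$ is added with weight $w$. This function is convex and vanishes at $0$. Therefore
$$\Delta_j\ge(1-w_j/w_j')\,\Delta(w_j').$$
In the secular equation for $\Delta(w_j')$, keep the top term and bound the others below by their values at $E$. The matrix $\widetilde Q$ dominates the one with the original weights and column $j$ removed. By monotonicity of the resolvent,
$$\frac{n\eta'}{w_j'}\ge\frac{y^2}{\Delta(w_j')}+\big(b+Y_j(0)\big)-y^2.$$
Hence $\Delta(w_j')\ge c\min(\theta_v(w_j'),1)$.

If $\theta_v(w_j')\le1$, then
$$\kappa_j=\frac{(1-w_j/w_j')\,\theta_v(w_j')}{1-w_jg_v},\qquad 1-w_jg_v\ge1-g_*.$$
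Otherwise $w_j'g_v\ge1-o(1)$, and $1-w_j/w_j'\ge c$. In both cases $\Delta_j\ge c\kappa_j$.

Combining this with (D.2) and Cauchy–Schwarz gives
$$\mathbb E[T;T\le1]\ge c\delta-C\big(\delta\,\mathbb P(T>1)\big)^{1/2}.$$
So $\mathbb P(T>c_1)\ge c_1$ for some $c_1>0$ independent of $\Lambda$. On that event,
$$n^{2/3}\big(\lambda_1(W')/\lambda_1(W)-1\big)\ge c_1\Lambda/E.$$
This contradicts (∗) for large $\Lambda$, and proves the claim.

**Step 3: the first two conditions in (T).** By Step 2 there is $D_0$ such that, for large $n$, no balanced pair has $V=\delta$ and $v\le v_n:=1-D_0n^{-2/3}$.

The map $c\mapsto\mathbb E\bar u$ is continuous and nondecreasing. For fixed $n$ and small $v$ it has a root, at which $V\le2n\theta_v(v)<\delta$.

At any root with $V<\delta$ we have $n\mathbb P(\bar u=1)<n\mathbb P(w>0)$. So the map is strictly increasing there, and the root is unique and continues continuously in $v$. Along this branch $c$ stays bounded, since $c\to\infty$ would force $\liminf V\ge n\mathbb P(w>0)>\delta$. As $V$ never equals $\delta$, the branch reaches a balanced pair $(v_n,c_n)$ with $V<\delta$.

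Rescale by $c_n$ and write $v=v_n$. Since $g_v=g_*+O(n^{-1/3})$,
$$n\eta'(1/w-g_v)=(\eta'/\eta)D(w)+D_1$$
with $D_1=O(1)$ independent of $w$. The bound on $V$ now gives $n\mathbb P(D\le R)=O(1)$ for each $R$.

For large $R$, on $\{D>R\}$, $\theta$ is a function of $\theta_v$ with two bounded derivatives. Thus
$$\theta(w)-\theta(v)=a_n\bar u+O(\bar u^2),$$
where $a_n=O(1)$ is deterministic. Also $\theta(v)-\theta(1)=O(1/n)$. Together with $\mathbb E\bar u=0$ and $n\mathbb E\bar u^2<\delta$, this proves the first two conditions in (T).

**Step 4: the third condition.** Suppose it fails. Along a subsequence, choose $M_n\to\infty$ such that $n\mathbb P(D<-M_n)\to m_0\in(0,\infty)$, and such that the law conditioned on $D\ge-M_n$ has a triplet.

Condition first on there being no multiplier with $D<-M_n$. Then $n^{2/3}(\lambda_1-E)$ is tight by Theorem 3.3.

Condition instead on there being exactly one. The other columns give a tight state, by Section C. For fixed $x$, either their top eigenvalue exceeds $x-1$, or $Y(x)$ is tight by (A.2). In the second case $Y(x)>-M_n$ with probability tending to one, so the extra column creates an eigenvalue above $x$. Hence $n^{2/3}(\lambda_1-E)\to+\infty$ in probability.

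Both conditioning events depend only on $W$ and have probability bounded below. This contradicts (∗), and completes the proof. ∎

### D.2 Proof of Corollary 3.4

Collapse implies statement 1, so in both directions we may assume (T) and pass to a subsequence with a triplet. Then $n\mathbb E\min(u^2,1)\to0$ exactly when $t=0$ and $\Pi=0$. In that case (3.3) is $\mathcal A(0)+\beta$, which proves collapse and the displayed limit.

If $t>0$, the difference of two copies of $\mathbf b_1^R$ has an independent $\mathcal N(0,2t)$ summand. Its density is bounded uniformly in $R$, so collapse is impossible.

Suppose $\Pi\ne0$, and choose a bounded interval $I$ with $\Pi(I)>0$ and no atoms at its endpoints. Redraw one uniformly chosen multiplier from $F_n$ conditioned on $D\in I$. The new law has a density bounded in $L^2$. Under collapse, the top eigenvalue would therefore change by $o_{\mathbb P}(1)$ in the units of Section C.

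Remove the chosen column. This changes the state negligibly, because its original $\theta$ is $o_{\mathbb P}(1)$. Let $x_1$ be the remaining top eigenvalue, and let $y$ be the overlap of its eigenvector with the column. For $0<\Delta<1$,
$$Y(x_1+\Delta)\ge y^2/\Delta-y^2+Y(x_1+1).$$
The last term is tight, and $y^2\ge c$ with probability at least $c$. For small fixed $\Delta$, the right side thus exceeds $\sup I$ with probability bounded below. The redrawn column then raises the top eigenvalue by at least $\Delta$. This is a contradiction. ∎

### D.3 Proof of Corollary 3.5

If $c_nw$ satisfies (T), then $c_nw\to1$ in probability. Since $w$ is bounded with mean one, $c_n\to1$. Consequently $n\mathbb Eu(c_nw)^2\ge ct_n$, and $t_n$ is bounded.

Conversely, let $t_n\to t<\infty$. Choose $c_n=1+O(n^{-1/3})$ with $\mathbb Eu(c_nw)=0$. The rescaled multipliers have triplet $(0,t,0)$. The two equivalences now follow from Theorem 3.2 and Corollary 3.4.

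For the rescaled multipliers, $L_+$ is the value of $z$ at which
$$\min_g\Big[K_{-z\Sigma^{-1}}(g)+\mathbb E\frac w{1-wg}\Big]=0;$$
see [25, Section 2.2]. With $y=g-g_*$, the bracket equals
$$f_{-z\Sigma^{-1},1}(g)+n\eta^2(t+o(1))y+O(n^{-1/3}y^2).$$
By (A.3), $\gamma n^{2/3}(L_+-E)\to-t^2/4$. This cancels the constant in (3.3). Undoing the rescaling multiplies $\lambda_1-L_+$ by $1+o(1)$, which completes the proof. ∎
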